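\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Prob}{\mathbb P}

\begin{document}

\title{Two-Block Factors and Domination of Product Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the largest density $\sigma(p)$ of a product measure that is stochastically dominated by every $0$--$1$ two-block factor of density $p$. Liggett, Schonmann, and Stacey showed that $\sigma(p)>0$ exactly when $p>1/2$. We prove that for $1/2<p\le 3/4$,
\[
\sigma(p)=\frac{1}{k+1}\left(1+\sqrt{\frac{(k+1)(2p-1)-1}{k}}\,\right),
\qquad k=\left\lfloor\frac1{2p-1}\right\rfloor .
\]
The proof constructs a coupling from an inequality for the generating function of runs of ones. The same method gives the least probability of a run of any length at any density, extending a theorem of de Valk for runs of length two. We also show that the critical density for $r$-block factors is $1-1/r$.
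\end{abstract}

\section{Introduction}

The question studied here goes back to the work of Liggett, Schonmann, and Stacey \cite{LSS} on comparing dependent random fields with independent ones. Let $(U_i)_{i\in\mathbb Z}$ be independent and uniform on $[0,1]$, and let $F\colon[0,1]^2\to\{0,1\}$ be measurable. The sequence $X_i=F(U_{i-1},U_i)$ is called a \emph{two-block factor}, and $p=\Prob(X_i=1)$ is its \emph{density}. We say that $X$ \emph{dominates} $\rho$ if it can be coupled with independent $0$--$1$ variables $Y_i$ of mean $\rho$ so that $Y_i\le X_i$ for all $i$. For example, the weak ascents of a uniformly random word in the letters $1,2,3$ form a two-block factor of density $2/3$. It dominates $1/3$, since every $3$ is reached by a weak ascent. Let $\sigma(p)$ be the supremum of the $\rho$ that are dominated by every two-block factor of density $p$. What is $\sigma(p)$?

Liggett, Schonmann, and Stacey proved that the critical density is $1/2$ and that the transition there is continuous \cite[Theorem 3.0]{LSS}. This contrasts with the class of all one-dependent sequences, for which they found the critical density $3/4$ and a jump. Temmel \cite{Temmel} extended the latter result to general dependency graphs. To our knowledge, $\sigma(p)$ has not been determined for $1/2<p<3/4$.

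To state the answer, let $0<s\le1$ and put
\begin{equation}\label{e-ab}
k=\lfloor 1/s\rfloor,\qquad
a=\frac1{k+1}\left(1+\sqrt{\frac{(k+1)s-1}{k}}\,\right),\qquad b=1-ka .
\end{equation}
These are the only positive integer $k$ and real numbers $a>b\ge0$ with $ka+b=1$ and $ka^2+b^2=s$. Indeed, these conditions force $1/(k+1)<s\le 1/k$, and $a$ is then the larger root of a quadratic equation. Unless we say otherwise, $s=|2p-1|$.

In Section \ref{s-2}, we show that $\sigma(p)=a$ for $1/2<p\le3/4$. Thus the graph of $\sigma$ on this interval consists of infinitely many parabolic arcs, joined at the points $p=\frac12+\frac1{2k}$, where $\sigma(p)=2p-1$.

The proof rests on the generating function
\[
H_F(z)=\sum_{n=0}^\infty h_nz^n,\qquad h_n=\Prob(X_1=\cdots=X_{n-1}=1),
\]
where $h_0=h_1=1$ and $h_2=p$. In Section \ref{s-3}, we prove the inequality for $H_F$ that the coupling needs. We also show that every coefficient of $H_F$ is at least the corresponding coefficient of
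\begin{equation}\label{e-M}
M_p(z)=\begin{cases}
(1+az)^k(1+bz),&\text{if $p<1/2$,}\\
e^z,&\text{if $p=1/2$,}\\
(1-az)^{-k}(1-bz)^{-1},&\text{if $p>1/2$,}
\end{cases}
\end{equation}
and that this is sharp. The case of $h_3$ is de Valk's theorem on the minimal two-correlation \cite{deValk}. In the language of digraphs, we obtain the least density of directed walks of any length at a given arc density. For digraphs without loops or $2$-cycles, so that $p\le1/2$, this bound also follows from Reiher's clique density theorem \cite{Reiher}, because every tournament has a Hamiltonian path.

In Section \ref{s-4}, we extend the critical density $1/2$ to block factors of any length.

\section{The Largest Dominated Product Measure}\label{s-2}

\subsection{The formula and the extremal examples}

\begin{thm}\label{t-main}
With $a$ given by \eqref{e-ab} for $s=2p-1$, we have
\[
\sigma(p)=\begin{cases}
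0,&\text{if $p\le1/2$,}\\
a,&\text{if $1/2<p\le3/4$,}\\
1-\sqrt{1-p},&\text{if $p\ge3/4$.}
\end{cases}
\]
\end{thm}

Some values are as follows:
\[
\begin{array}{c|cccccccc}
p&1/2&11/20&3/5&5/8&13/20&2/3&7/10&3/4\\\hline
\sigma(p)&0&1/10&1/5&1/4&0.3145\ldots&1/3&0.4387\ldots&1/2
\end{array}
\]
What is new is the lower bound in the middle range. The first range is due to \cite{LSS}. The third range and the upper bounds are elementary, and we include them without any claim of novelty.

We begin with the upper bounds. Take a random word whose letters are drawn independently from $1,\dots,k+1$ with probabilities $a,\dots,a,b$. For $p>1/2$ its weak ascents have density $(1+s)/2=p$, and for $p<1/2$ its strict ascents have density $(1-s)/2=p$. For $p=1/2$ use the ascents of $(U_i)$ itself. In each case we get a two-block factor with
\begin{equation}\label{e-sharp}
H_F(z)=M_p(z).
\end{equation}
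If $X$ dominates $\rho$, then $h_{n+1}\ge\rho^n$ for all $n$. Comparing radii of convergence gives $\sigma(p)=0$ for $p\le1/2$ and $\sigma(p)\le a$ for $p>1/2$.

Next let $X_i=0$ exactly when $U_{i-1}$ and $U_i$ are both at most $\sqrt{1-p}$. Then $n$ consecutive zeros have probability $(\sqrt{1-p})^{n+1}$. This must be at most $(1-\rho)^n$ for all $n$, so $\sigma(p)\le1-\sqrt{1-p}$.

\subsection{Staircases}

To prove the lower bounds, we compare $F$ with a monotone function of the same density. Such rearrangements are classical for nonnegative matrices \cite{Schwarz}. A \emph{staircase} is the indicator function of a set $\{(u,v):u\le c^*(v)\}$, where $c^*\colon[0,1]\to[0,1]$ is nondecreasing.

Given $F$, let $c(v)=\int_0^1F(u,v)\,du$, and let $c^*$ be the nondecreasing rearrangement of $c$. By Ryff's theorem \cite{Ryff}, there is a measure-preserving map $\tau\colon[0,1]\to[0,1]$ with $c=c^*\circ\tau$ almost everywhere. Let $F^*$ be the staircase defined by $c^*$; it has density $p$. The operators associated with $F$ and $F^*$ are
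\[
(Kg)(v)=\int_0^1g(u)F(u,v)\,du,\qquad (Tf)(v)=\int_0^{c^*(v)}f(u)\,du .
\]
For $0<\rho<1$, let $f_0$ be the uniform probability density on $[\rho,1]$. Inequalities involving $K$ are meant almost everywhere.

\begin{lem}\label{l-rearr}
\textup{(a)} If $f$ is bounded, nonnegative, and nondecreasing, then so is $Tf$, and $K(f\circ\tau)\ge(Tf)\circ\tau$.

\textup{(b)} If $g$ is a probability density with $g\le1/(1-\rho)$, then $Kg\ge(Tf_0)\circ\tau$.
\end{lem}

\begin{proof}
The properties of $Tf$ are clear. The number $K(f\circ\tau)(v)$ is the integral of $f\circ\tau$ over a set of measure $c(v)$. Since $f\circ\tau$ has the same distribution as the nondecreasing function $f$, this integral is at least $\int_0^{c(v)}f$, which proves (a). For (b), we have
\[
(Kg)(v)=1-\int_0^1g(u)\bigl(1-F(u,v)\bigr)\,du\ge1-\frac{1-c(v)}{1-\rho}=\frac{c(v)-\rho}{1-\rho}.
\]
Also $Kg\ge0$, and $Tf_0=\max(c^*-\rho,0)/(1-\rho)$.
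\end{proof}

For power series $A$ and $B$, we write $A\succeq B$ if $A-B$ has nonnegative coefficients. The following result is proved in Section \ref{s-3}.

\begin{thm}\label{t-stair}
Let $H$ be the series $H_F$ of a staircase $F$ of density $p$. Then

\textup{(a)} $H(z)\succeq M_p(z)$;

\textup{(b)} if $1/2<p\le3/4$, then $(1-az)^2H(z)\succeq0$.
\end{thm}

One factor $1-az$ in (b) would say that a run of ones continues with probability at least $a$. The second factor shows that this remains true when the run starts from the unfavorable density $f_0$.

\begin{lem}\label{l-mass}
Let $1/2<p\le3/4$ and $\rho=a$. Then $\int_0^1T^{n+1}f_0\ge\rho\int_0^1T^nf_0$ for all $n\ge0$.
\end{lem}

\begin{proof}
In this proof $h_n$ refers to $F^*$. Put $\Delta_0=1$ and $\Delta_n=h_n-\rho h_{n-1}$ for $n\ge1$. Theorem \ref{t-stair}(b) says that $\Delta_{n+1}\ge\rho\Delta_n$ for $n\ge0$. In particular, every $\Delta_n$ is positive.

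The adjoint of $T$ is given by $(T'\phi)(u)=\int_{\theta(u)}^1\phi$, where $\theta(u)$ is the measure of $\{v:c^*(v)<u\}$. Note that $\theta$ is nondecreasing. Let $\phi_n=(T')^n(T'1-\rho)$. Since $\int_0^1(T')^n1=h_{n+1}$, we have
\begin{equation}\label{e-phi}
\int_0^1\phi_n=\Delta_{n+2},\qquad
\int_0^1T^{n+1}f_0-\rho\int_0^1T^nf_0=\frac1{1-\rho}\int_\rho^1\phi_n .
\end{equation}

Call a function $\phi$ \emph{falling} if there are no $u<u'$ with $\phi(u)<0<\phi(u')$. We claim that $\phi_n$ is falling and $\phi_n\le\Delta_{n+1}$. For $n=0$, the function $\phi_0=1-\theta-\rho$ is nonincreasing and is at most $1-\rho=\Delta_1$.

Suppose that $\phi_n$ is falling. Then for some $t_0$ it is nonnegative on $[0,t_0)$ and nonpositive on $(t_0,1]$. So $\Phi(t)=\int_t^1\phi_n$ is nonincreasing on $[0,t_0]$ and nonpositive on $[t_0,1]$. Hence $\Phi$ is falling and $\Phi\le\max(\Phi(0),0)=\Delta_{n+2}$. The same holds for $\phi_{n+1}=\Phi\circ\theta$, which proves the claim.

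It follows that
\[
\int_\rho^1\phi_n=\Delta_{n+2}-\int_0^\rho\phi_n\ge\Delta_{n+2}-\rho\Delta_{n+1}\ge0,
\]
and \eqref{e-phi} completes the proof.
\end{proof}

\subsection{The coupling}

We now prove the lower bounds in Theorem \ref{t-main}. Since $X$ is stationary and domination can be checked on finite sets of coordinates, it is enough to construct $Y_1,Y_2,\dots$. Let $V_1,V_2,\dots$ be further independent uniform variables. The variables $Y_1,\dots,Y_i$ will be functions of $U_0,\dots,U_i$ and $V_1,\dots,V_i$. For a $0$--$1$ word $w$ of length $i$, let $g_w$ be the conditional density of $U_i$ given $Y_1\cdots Y_i=w$. For the empty word, $g_w=1$.

Here is one step of the construction. Given $w$, the variable $U_{i+1}$ is uniform and independent of $U_i$. So the event $\{X_{i+1}=1,\ U_{i+1}\in dv\}$ has conditional probability $(Kg_w)(v)\,dv$. Suppose that $g$ is a probability density with
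\begin{equation}\label{e-step}
\rho g\le Kg_w .
\end{equation}
Set $Y_{i+1}=1$ if $X_{i+1}=1$ and $V_{i+1}(Kg_w)(U_{i+1})<\rho g(U_{i+1})$, and set $Y_{i+1}=0$ otherwise. Then $\{Y_{i+1}=1,\ U_{i+1}\in dv\}$ has conditional probability $\rho g(v)\,dv$. Therefore
\begin{equation}\label{e-update}
\Prob(Y_{i+1}=1\mid w)=\rho,\qquad g_{w1}=g,\qquad g_{w0}=\frac{1-\rho g}{1-\rho}\le\frac1{1-\rho}.
\end{equation}
If \eqref{e-step} can be met at every step, then the $Y_i$ are independent with mean $\rho$, and $Y_i\le X_i$.

Let $1/2<p\le3/4$ and $\rho=a$. Let $f_n=T^nf_0\big/\!\int_0^1T^nf_0$. By Lemmas \ref{l-rearr}(a) and \ref{l-mass}, these are nondecreasing probability densities with $Tf_n\ge\rho f_{n+1}$. If the final run of ones in $w$ has length $n\ge0$, we choose $g=f_{n+1}\circ\tau$. By induction and \eqref{e-update}, we have $g_w\le1/(1-\rho)$ if $n=0$, and $g_w=f_n\circ\tau$ if $n\ge1$. In either case Lemma \ref{l-rearr} gives
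\[
Kg_w\ge(Tf_n)\circ\tau\ge\rho f_{n+1}\circ\tau,
\]
which is \eqref{e-step}. Thus $X$ dominates $a$.

Finally, let $3/4\le p<1$ and $\rho=1-\sqrt{1-p}\ge1/2$; the case $p=1$ is trivial. We have $\int_0^1Tf_0\ge(p-\rho)/(1-\rho)=\rho$, so $Tf_0\ge\rho f_1$. We choose $g=f_1\circ\tau$ at every step. Since $\rho f_1\le Tf_0\le1$, we have $g\le1/\rho\le1/(1-\rho)$. So every $g_w$ is at most $1/(1-\rho)$, and Lemma \ref{l-rearr}(b) gives \eqref{e-step}. This proves Theorem \ref{t-main}, given Theorem \ref{t-stair}.

\section{Generating Functions for Runs}\label{s-3}

\subsection{A product formula}

We first recall a reciprocity formula of Carlitz, Scoville, and Vaughan \cite{CSV}. It is the image, under the homomorphism $\mathbf h_n\mapsto h_nz^n$, of a case of the run theorem for noncommutative symmetric functions. See Gessel and Zhuang \cite[Section 4]{GZ} for this way of transferring formulas about descents.

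\begin{lem}\label{l-recip}
For every $F$, we have $H_{1-F}(z)=1/H_F(-z)$.
\end{lem}

\begin{proof}
Expand the expectation of $(1-X_1)\cdots(1-X_{n-1})$. Runs that are separated by an omitted index are independent, so the result is $\sum(-1)^{n-l}h_{L_1}\cdots h_{L_l}$, summed over all compositions $(L_1,\dots,L_l)$ of $n$. This is the coefficient of $z^n$ in $1/H_F(-z)$.
\end{proof}

Call a staircase \emph{finite} if, for some $m$, the function $c^*$ has a constant value $c_j/m$ on each interval $\bigl((j-1)/m,j/m\bigr)$, where $c_1\le\dots\le c_m$ are integers. We use the theorem of Gantmacher and Krein that a square matrix whose minors are all nonnegative has only real nonnegative eigenvalues; see \cite[Section 6]{Ando}.

\begin{lem}\label{l-product}
If $F$ is a finite staircase of density $p$, then there are finitely many positive numbers $\alpha_i$ and $\beta_j$ such that
\begin{equation}\label{e-product}
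H_F(z)=\frac{\prod_j(1+\beta_jz)}{\prod_i(1-\alpha_iz)},\qquad
\sum_i\alpha_i+\sum_j\beta_j=1,\qquad
\sum_i\alpha_i^2-\sum_j\beta_j^2=2p-1 .
\end{equation}
\end{lem}

\begin{proof}
Let $A$ be the $m\times m$ matrix with $(i,j)$ entry $1$ if $i\le c_j$ and $0$ otherwise. In any square submatrix, the columns are indicators of initial segments of nondecreasing lengths. So the submatrix has a zero column, has two equal columns, or is upper triangular with ones on the diagonal. Thus all minors of $A$ are nonnegative. The same argument applies to the complementary matrix, with lower triangular in place of upper triangular.

For $n\ge1$ we have $h_n=m^{-n}\mathbf 1^{\mathsf T}A^{n-1}\mathbf 1$. So $H_F$ is rational and all its poles are positive. The same is true of $H_{1-F}$, so by Lemma \ref{l-recip} all zeros of $H_F$ are negative. This gives the product. The two sums come from $\log H_F(z)=z+(2p-1)z^2/2+\cdots$.
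\end{proof}

\subsection{Moving the zeros and poles}

The next two lemmas change the parameters in \eqref{e-product} while keeping the coefficients of $z$ and $z^2$ fixed. The first uses the standard device of varying three coordinates at a time.

\begin{lem}\label{l-pure}
Let $x_1,\dots,x_m$ be nonnegative with $\sum x_i=1$ and $\sum x_i^2=s$, and define $k$, $a$, $b$ by \eqref{e-ab}. Then

\textup{(a)} $\prod_i(1-x_iz)^{-1}=(1-az)^{-k}(1-bz)^{-1}G(z)$, where $G\succeq1$;

\textup{(b)} $\prod_i(1+x_iz)\succeq(1+az)^k(1+bz)$.
\end{lem}

\begin{proof}
The vectors in question form a compact set. Suppose that one of them has three coordinates $x>x'\ge x''>0$, with elementary symmetric functions $e_1,e_2,e_3$. For small $\epsilon>0$, the cubic $(t-x)(t-x')(t-x'')+\epsilon$ still has three positive roots. This includes the case $x'=x''$, where the double root is a local maximum. Replacing the three coordinates by these roots keeps $e_1$ and $e_2$ fixed and lowers $e_3$ by $\epsilon$.

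This move strictly lowers $\sum x_i^j$ for every $j\ge3$. Indeed, the derivative of $-\log(1-e_1z+e_2z^2-e_3z^3)$ with respect to $e_3$ is $z^3/(1-e_1z+e_2z^2-e_3z^3)$, whose coefficients are positive from $z^3$ on. The move also raises no coefficient of $\prod(1+x_iz)$, and it strictly lowers the coefficient of $z^3$.

If no move is possible, then at most one nonzero coordinate is smaller than the largest. The vector is then a permutation of $(a,\dots,a,b,0,\dots,0)$, by the uniqueness in \eqref{e-ab}. So this vector minimizes $\sum x_i^j$ for each $j\ge3$. Hence $\log G\succeq0$, which proves (a). For (b), take a minimizer of the coefficient of $z^n$ for which the coefficient of $z^3$ is least. It admits no move.
\end{proof}

\begin{lem}\label{l-mixed}
Let $\alpha,\beta>0$, let $\lambda=\sqrt{|\alpha^2-\beta^2|}$, and let $\gamma=\alpha+\beta-\lambda$. Put $R(z)=e^{\gamma z}/(1-\lambda z)$ if $\alpha\ge\beta$, and $R(z)=e^{\gamma z}(1+\lambda z)$ if $\alpha<\beta$. Then $(1+\beta z)/(1-\alpha z)\succeq R(z)\succeq0$, and the first two series agree through $z^2$.
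\end{lem}

\begin{proof}
Both series have logarithm $(\alpha+\beta)z+(\alpha^2-\beta^2)z^2/2+\cdots$, so they agree through $z^2$. Since $\gamma>0$, the coefficients $R_n$ of $R$ are positive. They are log-concave, being a convolution of log-concave sequences without internal zeros. So for $n\ge1$,
\[
R_n\le R_1(R_2/R_1)^{n-1}=(\alpha+\beta)\alpha^{n-1},
\]
and the right side is the coefficient of $z^n$ in $(1+\beta z)/(1-\alpha z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-stair}]
By \eqref{e-ab}, the number $a$ and the coefficients of $M_p$ are continuous in $p$; at $p=1/2$ this holds because $a\to0$. Every staircase is an $L^1$ limit of finite staircases lying below it, and each $h_n$ is continuous in $L^1$. So we may assume that $H$ has the form \eqref{e-product}.

(a) As long as the product has both a factor $1/(1-\alpha z)$ and a factor $1+\beta z$, replace this pair by the series $R$ of Lemma \ref{l-mixed}. Each replacement lowers the number of such factors, keeps the coefficients of $z$ and $z^2$, and raises no coefficient. We arrive at
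\[
e^{\gamma z}\prod_i(1-x_iz)^{-1}\qquad\text{or}\qquad e^{\gamma z}\prod_i(1+x_iz),
\]
with $\gamma+\sum x_i=1$ and $\sum x_i^2=|2p-1|$. Replace $e^{\gamma z}$ by $(1-\gamma z/m)^{-m}$ in the first case and by $(1+\gamma z/m)^m$ in the second. Applying Lemma \ref{l-pure} and letting $m\to\infty$ gives $H\succeq M_p$.

(b) Here $s=2p-1\le1/2$, so $k\ge2$, $a\le1/2$, and $s\ge2a^2$. Apply Lemma \ref{l-pure}(a) to the $\alpha_i$, rescaled to have sum $1$. We obtain
\[
H(z)=\frac{G(z)\prod_j(1+\beta_jz)}{(1-a'z)^{k'}(1-b'z)},
\]
where $G\succeq1$, $k'\ge1$, $a'>b'\ge0$, and
\begin{equation}\label{e-prime}
k'a'+b'=1-\sum_j\beta_j,\qquad k'a'^2+b'^2=s+\sum_j\beta_j^2 .
\end{equation}

We have $a'\ge a$. Otherwise the sum of the $i$ largest entries of $(a',\dots,a',b')$ would be at most $\min(ia,1)$ for every $i$. This vector would then be weakly majorized by $(a,\dots,a,b)$ and different from it. Its sum of squares would be less than $s$, contrary to \eqref{e-prime}.

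Since $(1-az)/(1-xz)\succeq0$ for $x\ge a$, we are done if $k'\ge2$ or $b'\ge a$. So suppose that $k'=1$ and $b'<a$. Then
\[
\log\frac{(1-az)^2H(z)}{G(z)}=\sum_{n=1}^\infty P_n\frac{z^n}{n},\qquad
P_n=a'^n+b'^n-\sum_j(-\beta_j)^n-2a^n,
\]
and it is enough to show that every $P_n$ is nonnegative. By \eqref{e-prime}, $P_1=1-2a\ge0$. Let $\lambda=\sqrt{s-b'^2}$, so that $a'^2=\lambda^2+\sum\beta_j^2$. For $n\ge2$ this gives $a'^n\ge\lambda^n+\sum\beta_j^n$. Hence, by the convexity of $t^{n/2}$,
\[
P_n\ge\lambda^n+b'^n-2a^n\ge2(s/2)^{n/2}-2a^n\ge0 .\qedhere
\]
\end{proof}

\subsection{The least probability of a run}

\begin{thm}\label{t-runs}
Every two-block factor of density $p$ satisfies $H_F(z)\succeq M_p(z)$. For every $p$, equality is attained.
\end{thm}

\begin{proof}
By Lemma \ref{l-rearr}(a) and induction, $K^n1\ge(T^n1)\circ\tau$. Integrating gives $H_F\succeq H_{F^*}$. Now use Theorem \ref{t-stair}(a) and \eqref{e-sharp}.
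\end{proof}

Taking $F$ to be the step function of an adjacency matrix gives the following bound.

\begin{cor}
A digraph with $n$ vertices and $pn^2$ arcs, loops allowed, has at least $n^{N+1}[z^{N+1}]M_p(z)$ walks with $N$ arcs.
\end{cor}

For example, a digraph with $\binom{n+1}2$ arcs has at least $\binom{n+N}{N+1}$ walks with $N$ arcs, which is the number for the relation $\le$ on $\{1,\dots,n\}$.

Alon and Feldheim \cite{AF} showed that a block factor with finitely many values is constant on a given interval with probability bounded below. For two-block factors with two values we obtain the exact constant.

\begin{cor}
Every two-block factor satisfies $\Prob(X_1=\dots=X_N)\ge2/(N+1)!$, with equality for the ascents of $(U_i)$.
\end{cor}

\begin{proof}
By symmetry, assume that $p\ge1/2$. Let $O$ and $E$ be the odd and even parts of $\log M_p$, so that $O\succeq z$ and $E\succeq0$. Since $M_{1-p}(z)=1/M_p(-z)$, Theorem \ref{t-runs} gives
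\[
H_F+H_{1-F}\succeq M_p+M_{1-p}=2e^{O}\cosh E\succeq2e^z .
\]
Now compare the coefficients of $z^{N+1}$.
\end{proof}

\section{Longer Blocks}\label{s-4}

For $r\ge2$, an \emph{$r$-block factor} is a sequence $X_i=F(U_{i-r+1},\dots,U_i)$, where $F\colon[0,1]^r\to\{0,1\}$ is measurable. Define $\sigma_r(p)$ for $r$-block factors as $\sigma(p)$ was defined for $r=2$. These sequences are $(r-1)$-dependent, and the critical density for the class of all $(r-1)$-dependent sequences is $1-(r-1)^{r-1}/r^r$ \cite{LSS}. We do not determine $\sigma_r$ for $r\ge3$, but we can locate its transition.

\begin{thm}\label{t-long}
We have $\sigma_r(p)=0$ for $p\le1-1/r$, and $\sigma_r(p)\to0$ as $p$ decreases to $1-1/r$. If $p=1-1/r+\delta$ with $\delta>0$, then $\sigma_r(p)\ge\delta^r/r$.
\end{thm}

Devine and Milans \cite{DM} found the same threshold for long tight paths in directed hypergraphs. The example below is a continuous form of theirs, and their lower bound also passes through cyclic rotations. We first isolate a set on which runs can always be continued. For $G\subseteq[0,1]^r$ and $x\in[0,1]^{r-1}$, let $d_G(x)$ be the measure of $\{u:(x,u)\in G\}$.

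\begin{lem}\label{l-core}
If $F$ has density $1-1/r+\delta$ with $\delta>0$, then $\{F=1\}$ contains a set $G$ of positive measure that is invariant under cyclic rotation of the coordinates, and for which every $d_G(x)$ is either $0$ or at least $\delta$.
\end{lem}

\begin{proof}
Let $G_0$ consist of the tuples all of whose rotations lie in $\{F=1\}$. It has measure at least $1-r(1/r-\delta)=r\delta$. Given $G_j$, let $B_j=\{x:0<d_{G_j}(x)<\delta\}$. Obtain $G_{j+1}$ by deleting every tuple that has a rotation in $B_j\times[0,1]$. Since $d_{G_{j+1}}$ vanishes on $B_j$, the sets $B_j$ are disjoint. So the total measure deleted is at most $r\sum_j\int_{B_j}d_{G_j}<r\delta$, and $G=\bigcap_jG_j$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-long}]
For $0\le\eta\le1$, let $F(u_1,\dots,u_r)=1$ if $u_1<\max(u_2,\dots,u_r)$ or $u_1>1-\eta$, and let $F=0$ otherwise. The density increases continuously from $1-1/r$ to $1$ with $\eta$. Suppose that $mr$ consecutive values of $X$ are $1$, and that none of the $mr$ corresponding first coordinates exceeds $1-\eta$. Then the first of these coordinates starts an increasing sequence of $m+1$ of the $U_i$, in which successive indices differ by at most $r-1$. So if $X$ dominates $\rho$, then
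\[
\rho^{mr}\le mr\eta+\frac{(r-1)^m}{(m+1)!}.
\]
Letting $\eta\to0$ and then $m\to\infty$ proves the first two assertions. (For $p<1-1/r$, shrink the set $\{F=1\}$ with $\eta=0$.)

For the lower bound, take $G$ from Lemma \ref{l-core} and let $C=\{x:d_G(x)\ge\delta\}$. Let $S_i=(U_{i-r+2},\dots,U_i)$, and let $Z_i\le X_i$ be the indicator of $(U_{i-r+1},\dots,U_i)\in G$. Almost every tuple of $G$ has its first $r-1$ coordinates in $C$. By rotation invariance, $Z_i=1$ therefore implies $S_i\in C$ almost surely. If $S_i\in C$, then $Z_{i+1}=1$ with conditional probability at least $\delta$, given all $U_j$ with $j\le i$. So from $S_i\in C$ we reach $S_{i+j}\in C$ with probability at least $\delta^j$. Since $C$ has positive measure and $S_{i+r-1}$ is independent of $S_i$, the measure of $C$ is at least $\delta^{r-1}$.

Let $\rho=\delta^r/r$. Given $Y_1\cdots Y_i=w$, set $Y_{i+1}=1$ exactly when $Z_{i+1}=1$ and $V_{i+1}\Prob(Z_{i+1}=1\mid w)<\rho$. We show by induction that $\Prob(Z_{i+1}=1\mid w)\ge\rho$, so that the $Y_i$ are independent with mean $\rho$.

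Write $w=w'0^j$, with $j\le r-1$ as large as possible. Then either $w'$ ends in $1$, in which case $S_{i-j}\in C$, or $S_i$ is independent of $Y_1,\dots,Y_{i-j}$. In both cases $\Prob(S_i\in C\mid w')\ge\delta^{r-1}$. Given $w'$, the next $j$ values of $Y$ are all $0$ except with probability at most $j\rho$. Hence $\Prob(S_i\in C\mid w)\ge\delta^{r-1}-(r-1)\rho$, and
\[
\Prob(Z_{i+1}=1\mid w)\ge\delta^r-(r-1)\rho=\rho .\qedhere
\]
\end{proof}

\end{document}
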